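\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Ground-state phases and entanglement of two spin-1 condensates at large atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically a mixture of two spin-1 Bose-Einstein condensates of $N$ atoms each, coupled by both spin exchange and singlet pairing. The general case of this single-mode model has so far been studied numerically. We obtain the phase diagram in closed form and determine the total spin of the quantum ground state for large even $N$. The interspecies von Neumann entropy is proved to be $\frac12\ln N+O(1)$ in the FF, CC1, and CC3 phases and $\ln N+O(1)$ in the AA, PP, CC2, and generic MM phases, with explicit additive constants in four of them. For almost every choice of couplings it is therefore asymptotically at most half of its maximum. The full growth $2\ln N$ occurs on two planes of couplings, where we give the ground states exactly.
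\end{abstract}

\maketitle

\section{Introduction}

Spinor Bose-Einstein condensates are among the simplest magnets whose ground states differ qualitatively from those of mean-field (MF) theory \cite{ho1998,law1998}. When all spin components share one spatial mode, a single spin-1 condensate is exactly solvable, and antiferromagnetic interactions make it a fragmented singlet \cite{law1998,koashi2000}. A mixture of two such condensates \cite{luo2007}, since realized with Na and Rb \cite{li2015}, also allows entanglement between the species.

The mixture is harder because interspecies singlet pairing does not commute with the other interactions. Xu, Zhang, and You \cite{xu2009} found its MF phases, named FF, AA, PP, CC1, CC2, CC3, and MM, by simulated annealing. Exact quantum solutions exist when singlet pairing is absent \cite{xu2010,shi2010,shi2011} and on one further plane of couplings \cite{xu2010}. For general couplings, Zhang, Li, and Zhang \cite{zhang2011} and Xu, L\"u, and You \cite{xu2011} diagonalized the Hamiltonian with 100 atoms per species. The latter work, which is the closest to ours, mapped the total spin and the entropy for three choices of the intraspecies couplings. It found the largest entropy, about $90\%$ of the maximum, in the MM phase. Other studies have added magnetic fields \cite{xu2010b,zhang2023} or higher spins \cite{irikura2018}. Logarithmic entropies are known for solvable collective spin models \cite{latorre2005,vidal2007}, and field theory associates them with broken continuous symmetries \cite{metlitski2011}. To our knowledge, none has been derived for this mixture at general couplings.

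Here we solve the problem of Ref.~\cite{xu2011} at large atom number, for all four couplings outside a set of measure zero. The results are collected in Table~\ref{tab}. In particular, nearly maximal entanglement in the MM phase is a finite-size effect. We also construct an exact ground state for repulsive singlet pairing whose entropy stays within a constant of the maximum.

\section{The model Hamiltonian}

Up to a constant, the single-mode Hamiltonian in zero field is \cite{xu2010,xu2011}
\begin{equation}
H=c_1\mathbf L_1^2+c_2\mathbf L_2^2+c\,\mathbf L_1\cdot\mathbf L_2+g\,\Theta^\dagger\Theta ,
\label{H}
\end{equation}
where $(c_1,c_2,c,g)=(C_1\beta_1/2,\,C_2\beta_2/2,\,C_{12}\beta/2,\,C_{12}\gamma/6)$ in the notation of those papers. Throughout, each species has an even number $N$ of atoms and $g\ne0$. In terms of Cartesian annihilation operators $\mathbf a$ and $\mathbf b$ for the two species, $\mathbf L_1=-i\,\mathbf a^\dagger\times\mathbf a$ and $\mathbf L_2=-i\,\mathbf b^\dagger\times\mathbf b$. The pair operators are $\Theta=\mathbf a\cdot\mathbf b$, $A=\mathbf a\cdot\mathbf a$, and $B=\mathbf b\cdot\mathbf b$. They satisfy
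\begin{equation}
\mathbf L_1^2=N(N+1)-A^\dagger A,\qquad
\mathbf L_1\cdot\mathbf L_2+\Theta^\dagger\Theta=V^\dagger V-N,\qquad V=\mathbf b^\dagger\cdot\mathbf a .
\label{ident}
\end{equation}
One species has $D=(N+1)(N+2)/2$ states, in which the spins $s=0,2,\dots,N$ occur once each. The total spin $\mathbf L=\mathbf L_1+\mathbf L_2$ is conserved and has quantum numbers $l,l_z$.

A MF configuration is a pair $z=(u,v)$ of unit vectors in $\mathbb C^3$, each taken up to a phase. Distances between configurations refer to the Fubini-Study metric. We write $\mathbf f_1=-i\,u^*\times u$, $\mathbf f_2=-i\,v^*\times v$, $\mathbf m=\mathbf f_1+\mathbf f_2$, and
\[
x_i=|\mathbf f_i|^2,\qquad p=u\cdot v,\qquad q=u^*\cdot v .
\]
Then $x_1=1-|u\cdot u|^2$ and $\mathbf f_1\cdot\mathbf f_2=|q|^2-|p|^2$. The MF energy in units of $N^2$ is
\begin{equation}
e(z)=c_1x_1+c_2x_2+c\,|q|^2+(g-c)|p|^2,\qquad e_0=\min e .
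\label{e}
\end{equation}

We connect Eqs.~(\ref{H}) and (\ref{e}) by the coherent-state method \cite{lieb1973}. The states $|z\rangle=(u\cdot\mathbf a^\dagger)^N(v\cdot\mathbf b^\dagger)^N|{\rm vac}\rangle/N!$ resolve the identity with the measure $d\mu=d\mu_1(u)\,d\mu_1(v)$, where $\mu_1$ is unitarily invariant and has mass $D$. For a state $\psi$ let $Q(z)=|\langle z|\psi\rangle|^2$ and $[F]=\int FQ\,d\mu$. Let $\hat F$ be a homogeneous polynomial of degree $n$ in the one-body operators of the two species, and let $F$ result from replacing $\mathbf a,\mathbf b$ by $u,v$. Antinormal ordering gives, uniformly in $\psi$,
\begin{equation}
N^{-n}\langle\hat F\rangle=[F]+O(1/N).
\label{symbol}
\end{equation}
Below, $C$ denotes positive constants that may depend on the couplings but not on $N$. Rotations are denoted by $U$, with normalized Haar measure $dU$.

\section{Ground-state phase diagram}

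\begin{table}[b]
\begin{tabular}{c|c|c|c|c}
\hline\hline
 & $z_0=(u,v)$ & $(x_1,x_2,|p|^2,|q|^2)$ & $l$ & $S$\\ \hline
FF & $(\mathbf e_+,\mathbf e_+)$ & $(1,1,0,1)$ & $2N$ & $\frac12\ln(\pi {\rm e}N/2)+o(1)$\\
AA & $(\mathbf e_+,\mathbf e_-)$ & $(1,1,1,0)$ & $0$ & Eq.~(\ref{SAA})\\
PP & $(\mathbf e_z,\mathbf e_z)$ & $(0,0,1,1)$ & $0$ & Eq.~(\ref{SPP})\\
CC1 & $(\mathbf e_z,\mathbf e_+)$ & $(0,1,0,0)$ & $N$ & $\frac12\ln N+O(1)$\\
CC2 & $(\mathbf e_x,\mathbf e_y)$ & $(0,0,0,0)$ & $0$ & Eq.~(\ref{SCC})\\
CC3 & $(\mathbf e_+,\mathbf e_z)$ & $(1,0,0,0)$ & $N$ & $\frac12\ln N+O(1)$\\
MM & Eq.~(\ref{coplanar}) or (\ref{canted}) & $0<x_1,x_2<1$ & $m_0N+O(\sqrt N)$ & $\ln N+O(1)$\\
\hline\hline
\end{tabular}
\caption{MF minimizer, total spin, and entropy of the ground state at large even $N$. Here $\mathbf e_\pm=(\mathbf e_x\pm i\mathbf e_y)/\sqrt2$ and $m_0=|\mathbf m(z_0)|$.}
\label{tab}
\end{table}

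We first minimize $e$, then show that the minimum is nondegenerate, and finally determine the total spin. Define
\[
J=c-g/2,\qquad j=|J|,\qquad k=|g|/2,\qquad h=c(g-c)/g .
\]
Up to a phase, any spinor equals $\cos\theta\,\mathbf n+i\sin\theta\,\mathbf n'$ with real orthonormal axes $\mathbf n,\mathbf n'$. It is polar if $\mathbf f=0$, and otherwise it determines a plane, normal to $\mathbf f$. We call a pair coplanar if one plane carries both spinors.

\medskip\noindent\textbf{Result 1.} Let $J\neq0$ and, if $g>0$, let $c_1c_2h(4c_1c_2-h^2)\ne0$. Up to rotations, the minimizers of $e$ are the lowest of the following candidates.

(i) \emph{The best coplanar pair.} Its spins are parallel for $J<0$ and antiparallel for $J>0$. Its long axes are parallel for $g<0$ and perpendicular for $g>0$. The pair PP (for $g<0$, energy $g$) or CC2 (for $g>0$, energy $0$) is best if and only if
\begin{equation}
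2c_i+k\ge0\quad(i=1,2),\qquad(2c_1+k)(2c_2+k)\ge j^2 .
\label{polar}
\end{equation}
The pair FF (for $J<0$, energy $c_1+c_2+c$) or AA (for $J>0$, energy $c_1+c_2+g-c$) is best if and only if
\begin{equation}
j-2c_i\ge0\quad(i=1,2),\qquad(j-2c_1)(j-2c_2)\ge k^2 .
\label{ferro}
\end{equation}
If both conditions fail, the best pair is a coplanar MM state of energy $g/2-k(r+1/r)/2$, with
\begin{equation}
x_1=\frac{1-r^2}{t^2-r^2},\qquad x_2=t^2x_1\ne x_1,\qquad t=\frac{2c_1+kr}{j}.
\label{coplanar}
\end{equation}
Here $r$ is the unique root of $(2c_1+kr)(2c_2+k/r)=j^2$ with $r,t>0$ and $0<x_1<1$.

(ii) For $g>0$, \emph{the pairs CC1 and CC3}, of energies $c_2$ and $c_1$.

(iii) For $g>0$, \emph{a canted MM state} with noncollinear spins and $x_i=4y_i(1-y_i)$, where
\begin{equation}
y_1=\frac{c_2(2c_1+h)}{4c_1c_2-h^2},\qquad
y_2=\frac{c_1(2c_2+h)}{4c_1c_2-h^2},\qquad
e=\frac{4c_1c_2(c_1+c_2+h)}{4c_1c_2-h^2}.
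\label{canted}
\end{equation}
It is a candidate when $c_1,c_2<0$, $h^2<4c_1c_2$, $0<y_i<1$, and
\begin{equation}
4J^2y_1y_2<g^2(1-y_1)(1-y_2).
\label{adm}
\end{equation}
Since $e_0$ is continuous in the couplings, this list determines it everywhere.

\medskip\noindent\emph{Proof.} For a coplanar pair whose long axes enclose an angle $\phi$,
\[
2|p|^2=1-\mathbf f_1\cdot\mathbf f_2+\sqrt{(1-x_1)(1-x_2)}\cos2\phi,\qquad \mathbf f_1\cdot\mathbf f_2=\pm\sqrt{x_1x_2}.
\]
Optimizing $\phi$ and the sign leaves
\begin{equation}
e=g/2+c_1x_1+c_2x_2-j\sqrt{x_1x_2}-k\sqrt{(1-x_1)(1-x_2)},
\label{convex}
\end{equation}
which is convex on $[0,1]^2$. Conditions (\ref{polar}) and (\ref{ferro}) say that all directional derivatives are nonnegative at $(0,0)$ and at $(1,1)$, respectively. At every other boundary point some directional derivative is $-\infty$. An interior minimum obeys $2c_1=jt-kr$ and $2c_2=j/t-k/r$, with $t^2=x_2/x_1$ and $r^2=(1-x_2)/(1-x_1)$. This yields Eq.~(\ref{coplanar}), because $x_1=x_2$ would give $r=t=1$ and hence Eq.~(\ref{polar}). The Hessians of the two square roots have the null vectors $(x_1,x_2)$ and $(1-x_1,1-x_2)$. These are not parallel, so the interior minimum is nondegenerate and unique.

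Next take a noncoplanar minimizer in which one spinor, say $u$, is real. Then $e=c_2x_2+g|u\cdot v|^2$. For $g<0$ the best real $u$ lies in the plane of $v$, so we must have $g>0$ and $u$ normal to that plane. Thus $e=c_2x_2$, and minimality with $x_2>0$ forces $x_2=1$. This is case (ii).

In the remaining case the planes of $u$ and $v$ meet in a line along a unit vector $\mathbf n$, and
\[
u=\sqrt{y_1}\,\mathbf n+{\rm e}^{i\phi_1}\sqrt{1-y_1}\,\mathbf n_1,\qquad
v=\sqrt{y_2}\,\mathbf n+{\rm e}^{i\phi_2}\sqrt{1-y_2}\,\mathbf n_2,
\]
with $\mathbf n_i\perp\mathbf n$, $0<y_i<1$, and $0<\phi_i<\pi$. Put $P=\sqrt{y_1y_2}$ and $R=\sqrt{(1-y_1)(1-y_2)}\,\mathbf n_1\cdot\mathbf n_2$. The five numbers $(y_i,\phi_i,R)$ are smooth coordinates modulo rotations, and
\begin{equation}
e=4\sum_ic_iy_i(1-y_i)\sin^2\phi_i+g(P^2+R^2)+2PR\,(g\cos\phi_1\cos\phi_2+2J\sin\phi_1\sin\phi_2).
\label{five}
\end{equation}
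A minimum in $R$ requires $g>0$. Varying $u$ by a complex multiple of the normal to its plane gives $c\,q^*{\rm e}^{i\phi_2}+(g-c)p\,{\rm e}^{-i\phi_2}=0$, that is,
\[
P(g\cos\phi_2+2iJ\sin\phi_2)+gR\,{\rm e}^{i\phi_1}=0 .
\]
The same holds with $1\leftrightarrow2$. The sum of the imaginary parts gives $R=-2JP/g$. Then $P^2-R^2=4hP^2/g\ne0$, and the real parts give $\phi_1=\phi_2=\pi/2$. At these angles
\begin{equation}
e=4G+g\,(R+2JP/g)^2,\qquad G=c_1y_1(1-y_1)+c_2y_2(1-y_2)+hy_1y_2 .
\label{G}
\end{equation}
The local minimum of $G$ is Eq.~(\ref{canted}), and $|\mathbf n_1\cdot\mathbf n_2|<1$ is Eq.~(\ref{adm}). $\square$

\medskip
We define each of the six \emph{named phases} in Table~\ref{tab} as the interior of the set of couplings at which its pair minimizes $e$. A \emph{generic MM point} is one at which the hypotheses of Result 1 hold, an MM candidate is strictly lowest, and, if $g>0$, the two sides of Eq.~(\ref{adm}) differ. These cases cover almost all couplings. Indeed, the six sets are convex, so their boundaries have measure zero. Ties between candidates occur only where the concave function $e_0$ is not differentiable.

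\medskip\noindent\emph{Nondegeneracy.} In a named phase or at a generic MM point, let $\cO$ be the rotation orbit of the minimizer $z_0$, and let $d=\dim\cO$. Thus $d=3$ in CC2 and MM, and $d=2$ otherwise. We claim that
\begin{equation}
\dist(z,\cO)^2\le C\,(e(z)-e_0).
\label{growth}
\end{equation}

In a named phase, put $I=(x_1,x_2,|p|^2,|q|^2)$. The pair $z_0$ remains a minimizer when the four coefficients in Eq.~(\ref{e}) are varied slightly, so $|I(z)-I(z_0)|\le C(e(z)-e_0)$. Now $x_i$ and $1-x_i$ are comparable to the squared distances from the polar and the ferromagnetic spinors. Likewise $1-|q|^2$ and $1-|p|^2$ are comparable to the squared distances of $u$ from $v$ and $v^*$, and $|p|^2$ controls the squared deviation from orthogonality in the CC pairs. This proves Eq.~(\ref{growth}).

At a generic MM point the minimizing orbit is unique, so it suffices to show that the Hessian is positive transverse to $\cO$. For the canted state, Eq.~(\ref{G}) shows this in the variables $(y_1,y_2,R)$. These decouple from $\phi_i-\pi/2$. By Eq.~(\ref{five}) and $\nabla G=0$, the quadratic form in the angles has diagonal entries $gy_1y_2-4c_iy_i^2>0$ and off-diagonal entry $-2Jy_1y_2$. Its determinant is
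\[
4y_1y_2\{4c_1c_2y_1y_2+g(hy_1y_2-c_1y_1^2-c_2y_2^2)\}>0 .
\]

For the coplanar state, write the two spinors as $(\cos\theta_i,i\sin\theta_i,w_i)$, with $w_i=0$ at the minimum. Put $P=\cos\theta_1\cos\theta_2$ and $R=\sin\theta_1\sin\theta_2$, both nonzero. Reflection and complex conjugation split the Hessian into the coplanar part, which is nondegenerate by the proof above, and two $2\times2$ blocks, in ${\rm Re}\,w_i$ and ${\rm Im}\,w_i$. Each block has one rotational zero mode. Their off-diagonal entries are $gP+2JR$ and $gR+2JP$, and there is no further zero mode if these are nonzero. For $g<0$ they are nonzero because $JPR<0$. For $g>0$, note that Eq.~(\ref{G}) holds with $y_i=\cos^2\theta_i$. If $gR+2JP=0$, stationarity in $\theta_i$ gives $\nabla G=0$ and equality in Eq.~(\ref{adm}), which is excluded. A rotation by $\pi/2$ about the $z$ axis exchanges $P$ and $R$ and settles the other entry.

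By Eqs.~(\ref{symbol}) and (\ref{growth}), every state of energy at most $N^2e_0+O(N)$ satisfies
\begin{equation}
[\dist(z,\cO)^2]\le C/N .
\label{conc}
\end{equation}
The trial state $|z_0\rangle$ shows that this includes all ground states.

\medskip\noindent\textbf{Result 2.} At each point of a named phase and for all sufficiently large even $N$, the ground states form a single multiplet, with exactly the spin $l$ of Table~\ref{tab}. The expectation values of $A^\dagger A$, $B^\dagger B$, and $\Theta^\dagger\Theta$ are $N^2(1-x_1)$, $N^2(1-x_2)$, and $N^2|p|^2$, up to $O(N)$. At a generic MM point they hold up to $O(N^{3/2})$, and $l=m_0N+O(\sqrt N)$ with $m_0>0$.

\medskip\noindent\emph{Proof.} The expectation values and the MM statement follow from Eqs.~(\ref{symbol}) and (\ref{conc}) and the bound on $|I(z)-I(z_0)|$. In MM we have $m_0>0$ because the two spins are either noncollinear or unequal in length.

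For the exact spins we use the excitation representation of Bogoliubov theory \cite{lewin2015}. Each species has two modes orthogonal to its spinor in $z_0$, holding $n_i$ atoms, and we replace its condensate operator by $\sqrt{N-n_i}$. Let $n=n_1+n_2$, and let $\cS$ be the Schwartz space of four-mode Fock vectors with all moments of $n$ finite. Such vectors become physical states after truncation at $n\le N/2$, which changes them by less than any power of $\eps=N^{-1/2}$. Expanding the square roots gives, on $\cS$,
\[
(H-N^2e_0)/N=H_2+\eps H_3+\eps^2H_4+O(\eps^3).
\]
Here $H_2$ is the quantized Hessian plus a constant. Let $e_1$ be the bottom of its spectrum. We pass to subsequences of $N$ freely, since it is enough to exclude an infinite sequence of exceptions.

\emph{The FF, CC1, and CC3 phases.} Take a ground state with $l_z=l$, where $l/N\to m_0>0$. Equation (\ref{symbol}) gives $[|\mathbf m|-m_z]\le[\mathbf m^2]^{1/2}-[m_z]=O(1/N)$. The direction of $\mathbf m$ parametrizes $\cO$, so Eq.~(\ref{conc}) improves to $[\dist(z,z_0)^2]\le C/N$. Hence $\langle n\rangle\le C$, and a subsequence of the states converges in norm.

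The kernel of the Hessian is the symplectic plane of the mode $Z_0=\lim L_+/\sqrt{2m_0N}$. Therefore $H_2=e_1+\sum_{i=1}^3\omega_iZ_i^\dagger Z_i$ in three further Bogoliubov modes, with $\omega_i>0$. Testing the eigenvalue equation against $\cS$ shows that the limit is an eigenvector of $H_2$. Its eigenvalue is at most $e_1$ by the variational principle, and it is annihilated by $Z_0$. It is thus the Gaussian vacuum of $Z_0,\dots,Z_3$, which has nonzero overlap with the Fock vacuum $|z_0\rangle$. Since $L_z|z_0\rangle=m_0N|z_0\rangle$, we obtain $l=m_0N$. Two orthogonal states cannot have this same limit, so the multiplet is unique.

\emph{The AA, PP, and CC2 phases.} Here the competing spins form an Anderson tower \cite{anderson1952} with spacings of order one, which $H_2$ does not resolve. Since $m_0=0$, we have $\eps L_a=\pi_a+\eps M_a+\eps^2M_a'+O(\eps^3)$ on $\cS$, with commuting linear operators $\pi_a$. The index $a$ runs over the $d$ broken directions, which are $x,y$ in AA and PP. The kernel of the Hessian consists of the translations generated by the $\pi_a$. Completing the square and diagonalizing symplectically gives
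\begin{equation}
K\equiv H_2-e_1=\sum_{a,b}\alpha_{ab}\pi_a\pi_b+\sum_{i=1}^{4-d}\omega_iZ_i^\dagger Z_i ,
\label{K}
\end{equation}
where $\alpha$ is positive definite, $\omega_i>0$, and the $Z_i$ commute with the $\pi_a$.

Represent $\chi\in\cS$ by functions of $\pi$, one for each set of $Z$ occupations. Let $\lambda(\chi)$ be the value at $\pi=0$ of the unoccupied component. Let $\chi_0$ be the unoccupied component of the Fock vacuum, a Gaussian, scaled so that $\lambda(\chi_0)=1$. Taylor's formula in the unoccupied component and division by $K$ in the others give
\begin{equation}
\chi=\lambda(\chi)\chi_0+\sum_a\pi_a\chi_a+K\chi',\qquad\chi_a,\chi'\in\cS .
\label{dec}
\end{equation}
The stabilizer $G_0$ of $z_0$ fixes the Fock vacuum because $N$ is even. It commutes with $K$ and rotates the $\pi_a$ among themselves. It therefore preserves each sum in Eq.~(\ref{K}) and fixes $\chi_0$.

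Consider either a ground multiplet or a lowest singlet, with spin $l$, energy $E$, and projector $\Pi$. Put
\[
\zeta=\frac{E-N^2e_0}{N}-e_1,\qquad\eta=\eps(l+1),\qquad\Psi\chi=\frac{N^{d/4}}{\sqrt{2l+1}}\,\Pi\chi .
\]
We compute $\zeta$ in four steps.

(a) \emph{$\Psi$ is bounded on $\cS$.} In $|z\rangle$ the numbers $n_i$ are binomially distributed. Hence $\langle z|\chi\rangle$ decays faster than any power of $1+\sqrt N\dist(z,z_0)$. By the resolution of the identity, $\langle\chi|U\chi'\rangle$ decays in the same way with $1+\sqrt N\dist(Uz_0,z_0)$. Rotation invariance of $\Pi$ and Young's inequality then give
\begin{equation}
\frac{\langle\chi|\Pi|\chi\rangle}{2l+1}\le\Big\|\int U|\chi\rangle\langle\chi|U^\dagger dU\Big\|\le\int|\langle\chi|U\chi\rangle|\,dU=O(N^{-d/2}),
\label{young}
\end{equation}
uniformly on bounded subsets of $\cS$. Using $\Pi H=E\Pi$ and $\Pi L_a=L_a\Pi$, we obtain
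\begin{equation}
\begin{split}
\Psi\pi_a\chi&=\eps L_a\Psi\chi-\eps\Psi(M_a+\eps M'_a)\chi+O(\eps^3),\\
\Psi K\chi&=\zeta\Psi\chi-\eps\Psi(H_3+\eps H_4)\chi+O(\eps^3).
\end{split}
\label{ward}
\end{equation}

(b) \emph{$\limsup\zeta\le0$.} Use the trial singlet $\int U\chi_0\,dU$. Modulo $G_0$, write $U=\exp(i\eps\,\theta\cdot\mathbf L)$, which tends strongly to $\exp(i\theta\cdot\pi)$. For $\chi=\chi_0$ or $K\chi_0$, dominated convergence gives
\[
N^{d/2}\int\langle\chi_0|U\chi\rangle\,dU\to C\int\langle\chi_0|{\rm e}^{i\theta\cdot\pi}\chi\rangle\,d^d\theta=C'\lambda(\chi).
\]
The claim follows from $\lambda(K\chi_0)=0$. Equations (\ref{symbol}) and (\ref{conc}) now show that $\zeta$ and $\eta$ are bounded.

(c) \emph{$\zeta,\eta\to0$, and $w=\Psi\chi_0$ stays away from zero.} By Eq.~(\ref{conc}), half of the weight of $\langle z|\Pi|z\rangle/(2l+1)$ lies within $C\eps$ of $\cO$, a set of measure $O(N^{d/2})$. By rotation invariance there are points $z_N$ within $C\eps$ of $z_0$ such that $\|\Psi|z_N\rangle\|\ge1/C$. The vectors $|z_N\rangle$ are bounded in $\cS$, so a subsequence converges there. The functionals $\chi\mapsto\langle z_N|\Psi^\dagger\Psi\chi\rangle$ therefore have a nonzero limit as tempered distributions. By Eq.~(\ref{ward}), this limit is annihilated by $K-\lim\zeta$ and by $\sum_a\pi_a^2-\lim\eta^2$. As $\lim\zeta\le0$, Eq.~(\ref{K}) forces it to be supported at $\pi=0$, and both limits vanish. Equations (\ref{dec}) and (\ref{ward}) then give
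\[
\Psi\chi=\lambda(\chi)w+O(\vartheta),\qquad\vartheta=\eta+|\zeta|\to0 .
\]
Taking $\chi=\lim|z_N\rangle$ shows that $\|w\|\ge1/C$.

(d) \emph{Expansion of $\zeta$.} Insert the last estimate into the right-hand sides of Eq.~(\ref{ward}) and use Eq.~(\ref{dec}) again. This expresses $\Psi\chi$, up to $O(\vartheta^2)$, as a polynomial of degree one in $(\eps L_a,\eps,\zeta)$ applied to $w$, with coefficients that depend only on $\chi$. Now evaluate $\Psi K\chi_0=\sum\alpha_{ab}\Psi\pi_a\pi_b\chi_0$ by using the second line of Eq.~(\ref{ward}) on the left and the first line twice on the right. The result is
\[
\zeta w=\eps^2\sum\alpha_{ab}L_aL_b\,w+\eps\Big(\kappa_0+\kappa_1\eps+\kappa_2\zeta+\eps\sum\kappa'_aL_a\Big)w+O(\eps\vartheta^2),
\]
where the constants $\kappa$ depend on neither $N$ nor the multiplet. Since $G_0$ fixes $w$, we have $\langle w|\mathbf L|w\rangle=0$, and $L_zw=0$ when $d=2$. The inner product with $w$ gives first $\zeta=\kappa_0\eps+O(\eta^2)$, and then
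\[
N\zeta=\frac{\langle w|\sum\alpha_{ab}L_aL_b|w\rangle}{\langle w|w\rangle}+\kappa_0\sqrt N+\kappa_1+\kappa_0\kappa_2+O\big(\eps(l+1)^2\big).
\]
Subtracting this equation for the singlet from the one for the ground multiplet leaves
\[
0\ge\alpha_{\min}\,l(l+1)-C\eps(l+1)^2,
\]
where $\alpha_{\min}>0$ is the least eigenvalue of $\alpha$. Hence $l=0$ for large $N$. The singlet is unique by Eq.~(\ref{T}) below. $\square$

\medskip
Result 2 confirms the spins found at $N=100$ in Ref.~\cite{xu2011}. It also gives $\langle\Theta^\dagger\Theta\rangle\simeq N^2$ in PP and $O(N)$ in the CC phases, whereas Table I of that paper has these entries the other way around. For $c_1\ne c_2$, conditions (\ref{polar}) and (\ref{ferro}) require $j<c_1+c_2+k$ and $j>c_1+c_2+k$, respectively. A magnetized MM region therefore separates PP from AA. The vanishing total spin reported throughout this passage in Ref.~\cite{zhang2011} cannot persist at large $N$.

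\section{Entangled ground states}

Following Ref.~\cite{xu2011}, we take a ground state with definite $l$ and $l_z=0$ and trace out species 2. We use $S=-{\rm Tr}\,\rho_1\ln\rho_1$, so the entropy of that paper is $S/\ln(2N+1)$. The largest possible value is $\ln D=2\ln N-\ln2+o(1)$. Let $\Delta=c_1+c_2-c$.

\medskip\noindent\textbf{Result 3.} In the named phases and at generic MM points, $S$ is as listed in Table~\ref{tab}. In the three singlet phases,
\begin{align}
S_{\rm AA}&=\ln(2N)-\ln(1-\tau^2)-\frac{\tau^2\ln\tau^2}{1-\tau^2}+o(1),\label{SAA}\\
S_{\rm PP}&=\ln N+\frac12\ln\frac{|g|}{4\Delta}+1+o(1),\label{SPP}\\
S_{\rm CC2}&=\ln N+\frac12\ln\frac{\pi g}{16(\Delta+g)}+\frac{1-\gamma_{\rm E}}2+o(1).\label{SCC}
\end{align}
Here $\tau$ is the root of $\tau+1/\tau=2+4\Delta/g$ with $|\tau|<1$, and $\gamma_{\rm E}$ is Euler's constant.

\medskip\noindent\emph{Proof. The FF phase.} The only state with $l=2N$ and $l_z=0$ is a Dicke state. Its Schmidt weights $\binom{2N}{N+M}^2/\binom{4N}{2N}$ have variance $N^2/(4N-1)$, and the entry in the table is their known Gaussian entropy \cite{latorre2005}.

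\emph{The CC1, CC3, and MM phases.} We show that $S=\frac{d-1}2\ln N+O(1)$. Let $W(u,v)=-[\ln Q]$, let $W(u)$ and $W(v)$ be the entropies of the marginals with respect to $\mu_1$, and let $W(u|v)=W(u,v)-W(v)$. Wehrl's inequality \cite{wehrl1979} states that $S\le W(u)$. Holevo's bound \cite{holevo1973} implies that the mutual information of local measurements on a pure state is at most $S$. Thus
\begin{equation}
W(u,v)-W(u|v)-W(v|u)\le S\le W(u).
\label{sandwich}
\end{equation}
We also use the Gibbs inequality $W(u)\le[F]+\ln\int{\rm e}^{-F}d\mu_1$ and its conditional version.

For the upper bound, let $\mathcal T$ be the part of $\cO$ on which $m_z=0$. It has dimension $d-1$. Because $m_0>0$, we have $\dist(z,\mathcal T)\le C(\dist(z,\cO)+|m_z|)$. Because $l_z=0$, Eq.~(\ref{symbol}) gives $[m_z^2]\le C/N$. Hence $[\dist(z,\mathcal T)^2]\le C/N$. The projection $\mathcal T_1$ of $\mathcal T$ onto $u$ is covered by $CN^{(d-1)/2}$ balls of radius $\eps$, each of measure $O(1)$. The choice $F=N\dist(u,\mathcal T_1)^2$ gives $W(u)\le\frac{d-1}2\ln N+C$.

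For the lower bound we first show that the conditional entropies are bounded above. In these phases $G_0$ has finite index in the stabilizer of either spinor. (In MM those stabilizers are finite, since $0<x_i<1$.) Given $v$, choose a nearest point $v'$ of the projection of $\cO$, and let $u_\nu(v)$ be the finitely many spinors with $(u_\nu,v')\in\cO$. A rotation through an angle at most $C\dist(z,\cO)$ takes the point of $\cO$ nearest to $z$ into one of these pairs. So $\min_\nu\dist(u,u_\nu(v))\le C\dist(z,\cO)$. The choice $F=N\min_\nu\dist(u,u_\nu(v))^2$ and Eq.~(\ref{conc}) give $W(u|v)\le C$. Likewise $W(v|u)\le C$.

It remains to bound $W(u,v)\ge-\ln\int Q^2d\mu$. For fixed $z$, the amplitude $\langle Uz|\psi\rangle$ is a spherical harmonic of degree $l$ in $U^{-1}\mathbf e_z$. Its mean square is $\bar Q(z)=\langle z|\Pi|z\rangle/(2l+1)$, where $\Pi$ projects on the multiplet of $\psi$. Sogge's theorem \cite{sogge1986} states that a spherical harmonic $Y$ of degree $l\geq1$ on the two-sphere obeys $\int|Y|^4\le C\sqrt l\,(\int|Y|^2)^2$. Therefore
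\[
\int Q^2d\mu\le C\sqrt N\int\bar Q^2d\mu .
\]
We have $\int\bar Q\,d\mu=1$ and $\bar Q\le1/(2l+1)\le C/N$. If $d=3$, rotations act locally freely near $\cO$. The two inequalities in Eq.~(\ref{young}), together with $|\langle z|Uz\rangle|\le\exp(-N\dist(z,Uz)^2/C)$, then give $\bar Q\le CN^{-3/2}$ in a fixed neighborhood of $\cO$. Outside it, $\bar Q$ has weight $O(1/N)$ by Eq.~(\ref{conc}). For both values of $d$ we get $\int\bar Q^2d\mu\le CN^{-d/2}$. Thus $W(u,v)\ge\frac{d-1}2\ln N-C$, and Eq.~(\ref{sandwich}) proves the claim.

\emph{The singlet sector.} Let $|s\rangle$ be the singlet in which both species have spin $s$. Its coefficient matrix in the Cartesian Fock basis is $\Pi_s/\sqrt{2s+1}$, with $\Pi_s$ the one-species projector on spin $s$. A singlet $\sum_s\psi_s|s\rangle$ has
\begin{equation}
S=-\sum_s|\psi_s|^2\ln\frac{|\psi_s|^2}{2s+1}.
\label{Ssing}
\end{equation}
By Eq.~(\ref{ident}), the Hamiltonian in this sector is
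\begin{equation}
H=\Delta\,\mathbf L_1^2+g\,\Theta^\dagger\Theta=(\Delta+g)\mathbf L_1^2+g(V^\dagger V-N).
\label{Hsing}
\end{equation}
The operator $\Theta$ sends $\Pi_s$ to $\sum_\nu a_\nu\Pi_sa_\nu^\dagger$, a combination of the projectors $\Pi_{s\pm1}$ for $N-1$ atoms. Call the traces of the two parts $(2s+1)n_\pm$. The identities $\sum a_\nu^\dagger a_\nu=N$ and $\sum a_\nu^\dagger A^\dagger Aa_\nu=(N-2)A^\dagger A$ give $n_+=(N-s)(s+1)/(2s+1)$ and $n_-=N-n_+$. Hence $\Theta|s\rangle=\sum_\pm n_\pm\sqrt{(2s+1)/(2s+1\pm2)}\,|s\pm1\rangle$, and $H$ is tridiagonal with off-diagonal elements $gT_s$, where
\begin{equation}
T_s=\langle s+2|\Theta^\dagger\Theta|s\rangle=\frac{(N-s)(N+s+3)(s+1)(s+2)}{(2s+3)\sqrt{(2s+1)(2s+5)}}>0\qquad(s\le N-2).
\label{T}
\end{equation}
In particular, the singlet spectrum is simple.

We need two reference states,
\begin{align}
\psi_{\rm ME}&\propto(\Theta^\dagger)^N|{\rm vac}\rangle\propto\sum_s\sqrt{2s+1}\,|s\rangle,\nonumber\\
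\Xi&\propto\big(A^\dagger B^\dagger-\Theta^{\dagger2}\big)^{N/2}|{\rm vac}\rangle\propto\sum_s\sqrt{2s+1}\,P_s(0)\,|s\rangle,
\label{Xi}
\end{align}
with $P_s$ the Legendre polynomial. The first is the maximally entangled state, on which $\Theta^\dagger\Theta=N(N+2)$ \cite{xu2011}. The second obeys $V\Xi=0$, because $A^\dagger B^\dagger-\Theta^{\dagger2}=(\mathbf a^\dagger\times\mathbf b^\dagger)^2$. To verify its expansion, replace $\mathbf a^\dagger,\mathbf b^\dagger$ by real unit vectors $u,v$. Then $|u\times v|^N$ is proportional to the average of $(u'\cdot v)^N$ over the great circle $u'\perp u$. By the Funk-Hecke formula, this average multiplies harmonics of degree $s$ by $P_s(0)$. For even $s$, $P_s(0)$ alternates in sign and $(2s+1)P_s(0)^2\to4/\pi$.

\emph{The AA phase.} Put $s=N-2n$. Since $A^\dagger A=2n(N+s+1)$, Result 2 gives $\langle n\rangle\le C$, so the amplitudes converge in norm along a subsequence. After subtracting a constant, the matrix of $H/N$ tends entrywise to the one with diagonal $-(4\Delta+2g)n$ and off-diagonal $g(n+1)$. Inside the phase, Eq.~(\ref{ferro}) gives $-(4\Delta+2g)>2|g|$. Substitution shows that $\tau^n$ is a decaying eigenvector of the limit matrix. The limiting ground state is also an eigenvector, and by the Perron-Frobenius theorem it has the same signs $(-{\rm sgn}\,g)^n$. The two are not orthogonal, so they share an eigenvalue, and the three-term recurrence makes them proportional. The bound on $\langle n\rangle$ lets us pass to the limit in Eq.~(\ref{Ssing}), which gives Eq.~(\ref{SAA}).

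\emph{The PP and CC2 phases.} Write $\psi_s=\xi_s\Phi_s$. In PP let $\xi_s$ be the amplitudes of $\psi_{\rm ME}$, and set $\Delta'=\Delta$ and $\nu=1$. In CC2 let them be those of $\Xi$, and set $\Delta'=\Delta+g$ and $\nu=0$. Inside either phase $\Delta'>0$ by Eq.~(\ref{polar}). Since $\xi$ is an eigenvector of the last term in the corresponding form of Eq.~(\ref{Hsing}),
\[
\langle H\rangle={\rm const}+\Delta'\sum_ss(s+1)\xi_s^2\Phi_s^2+|g|\sum_sT_s|\xi_s\xi_{s+2}|(\Phi_{s+2}-\Phi_s)^2 .
\]
The ratio $\xi_s^2/(s+1)^\nu$ is positive and has a positive limit. The ratio $T_s/N^2$ is bounded, is bounded away from zero for $s\le N/2$, and tends to $1/4$ for $1\ll s\ll N$. With $y=s/\sqrt N$, the energy per $N$ is therefore a discretization of
\[
\int_0^\infty\big(\Delta'y^2\Phi^2+|g|\Phi'^2\big)y^\nu dy\Big/\int_0^\infty\Phi^2y^\nu dy .
\]
This is a radial oscillator in $\nu+1$ dimensions. Its unique minimizer has $\Phi^2\propto{\rm e}^{-y^2/\sigma}$, with $\sigma=\sqrt{|g|/\Delta'}$.

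To justify the limit, sample this Gaussian to bound the discrete energy from above. The linearly interpolated ground states, normalized with the weight $y^\nu$, then have bounded second moments and locally bounded weighted derivative norms. By the Cauchy-Schwarz inequality they are equicontinuous on compact subsets of $(0,\infty)$, and $\Phi^2\le C(1+|\ln(y+\eps)|)^\nu$ for $y\le1$. No weight escapes to $0$ or $\infty$, and lower semicontinuity identifies every limit with the Gaussian. The same estimates show that the densities $\sqrt N|\psi_s|^2/2$ are uniformly bounded. They have bounded second moments and converge pointwise to $\varrho(y)\propto y^\nu{\rm e}^{-y^2/\sigma}$. Equation (\ref{Ssing}) thus becomes
\[
S=\ln N-\int_0^\infty\varrho\ln(\varrho/y)\,dy+o(1).
\]
Evaluating the integral gives Eqs.~(\ref{SPP}) and (\ref{SCC}). $\square$

\medskip
These formulas can be compared with Ref.~\cite{xu2011} by setting $N=100$ and dividing by $\ln201$. For its ferromagnetic mixture they give $1.03$ at the point $O_{\rm AA}$ and $1.05$ at $O_{\rm PP}$. For its polar mixture they give $0.79$ at $O_{\rm CC}$, while the FF value is $0.57$. This agrees with its findings that the entropy exceeds one between $O_{\rm PP}$ and $O_{\rm AA}$ and that the CC2 value lies between the FF value and one. At every generic MM point, however, the normalized entropy tends to $1$, although its upper limit tends to $2$. Our last result shows how nearly maximal values nevertheless arise.

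\medskip\noindent\textbf{Result 4.} Let $N\ge2$ be even.

(i) The state $\psi_{\rm ME}$ is an eigenstate of $H$ if and only if $c=c_1+c_2$. It is then the unique ground state provided that
\begin{equation}
g<0,\qquad c\ge g/2,\qquad(2N-1)|c_1-c_2|<3(c-g).
\label{window}
\end{equation}

(ii) If $g>0$ and $c_1=c_2=(c-g)/2>0$, the unique ground state is $\Xi$. Its energy is $-gN$, and $S=2\ln N-1+o(1)$.

\medskip\noindent\emph{Proof.} The first claim follows from Eq.~(\ref{Hsing}), since $\psi_{\rm ME}$ is not an eigenvector of $\mathbf L_1^2$. For $c=c_1+c_2$,
\[
H=\tfrac12c\,\mathbf L^2+\tfrac12(c_1-c_2)(\mathbf L_1^2-\mathbf L_2^2)+g\,\Theta^\dagger\Theta .
\]
The eigenvectors of $\Theta^\dagger\Theta$ arise by applying $(\Theta^\dagger)^{N-n}$ to states that have $n$ atoms per species and are annihilated by $\Theta$. The eigenvalue is $N(N+2)-n(n+2)$ \cite{xu2010,xu2011}, and clearly $l\le2n$. If the species spins $l_1,l_2$ differ, then $l_1+l_2\le2N-2$, so $|l_1(l_1+1)-l_2(l_2+1)|\le l(2N-1)$. In the spin-$l$ sector this gives
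\[
H-gN(N+2)\ge\tfrac12\,l\,\big\{c(l+1)+\tfrac12|g|(l+4)-(2N-1)|c_1-c_2|\big\}.
\]
Under Eq.~(\ref{window}) the bracket is nondecreasing in $l$ and positive at $l=2$. For $l=1$ parity forces $l_1=l_2$, so the last term can be dropped and the bracket is again positive. For $l=0$ equality requires $n=0$. This proves (i).

In case (ii), Eq.~(\ref{ident}) gives $H=c_1\mathbf L^2+gV^\dagger V-gN$. The ground states are the singlets annihilated by $V$. The state $\Xi$ is one of them, and the singlet spectrum is simple. By Eq.~(\ref{Xi}), $N|\psi_s|^2$ is bounded and tends to $2$ at fixed $s/N>0$. Equation (\ref{Ssing}) then gives $S=2\ln N+\int_0^1\ln y\,dy+o(1)$. $\square$

\medskip
For $c_1=c_2$, part (i) reduces to the solvable plane of Ref.~\cite{xu2010}. For fixed $c_1\ne c_2$, a point with $c=c_1+c_2>g/2$ and $g<0$ violates both Eqs.~(\ref{polar}) and (\ref{ferro}), so it is a generic MM point. The ratio $S/\ln D$ then equals $1$ as long as Eq.~(\ref{window}) holds, and tends to $1/2$ as $N\to\infty$.

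The peak value $1.4568$ of Ref.~\cite{xu2011} was found on the line $(c_1,c_2,g)=(-\frac12,-1,-\frac{16}3)$. By Result 1, the MM region between PP and AA on this line is approximately $-1.61<c<-1.45$. It contains $c=-\frac32$, where $\psi_{\rm ME}$ is the exact ground state for all even $N\le10$. The solvability in part (ii) reflects the $U(3)\times U(2)$ structure of two vector bosons, familiar from nuclear physics \cite{georgieva1982}. We are not aware of an earlier identification of $\Xi$ as a ground state of the mixture.

\section{Conclusion}

We have derived the phase diagram of two spin-1 condensates with singlet pairing in closed form and shown that the MM phase consists of coplanar and canted states. At large even $N$ we have determined the total spin exactly in the six named phases and to leading order in MM. For almost all couplings the interspecies entropy approaches either one quarter or one half of its maximum. It stays within a constant of the maximum on two special planes, one for each sign of the singlet-pairing interaction. The additive constants in CC1, CC3, and MM remain to be computed, as do the entropies on general phase boundaries and the atom number beyond which Result 2 applies.

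\begin{thebibliography}{99}
\bibitem{ho1998} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{law1998} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. \textbf{81}, 5257 (1998).
\bibitem{koashi2000} M. Koashi and M. Ueda, Phys. Rev. Lett. \textbf{84}, 1066 (2000); T.-L. Ho and S. K. Yip, \emph{ibid.} \textbf{84}, 4031 (2000).
\bibitem{luo2007} M. Luo, Z. Li, and C. Bao, Phys. Rev. A \textbf{75}, 043609 (2007).
\bibitem{li2015} X. Li \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 255301 (2015).
\bibitem{xu2009} Z. F. Xu, Y. Zhang, and L. You, Phys. Rev. A \textbf{79}, 023613 (2009).
\bibitem{xu2010} Z. F. Xu, J. Zhang, Y. Zhang, and L. You, Phys. Rev. A \textbf{81}, 033603 (2010).
\bibitem{shi2010} Y. Shi, Phys. Rev. A \textbf{82}, 023603 (2010).
\bibitem{shi2011} Y. Shi and L. Ge, Phys. Rev. A \textbf{83}, 013616 (2011).
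\bibitem{zhang2011} J. Zhang, T. Li, and Y. Zhang, Phys. Rev. A \textbf{83}, 023614 (2011).
\bibitem{xu2011} Z. F. Xu, R. L\"u, and L. You, Phys. Rev. A \textbf{84}, 063634 (2011).
\bibitem{xu2010b} Z. F. Xu, J. W. Mei, R. L\"u, and L. You, Phys. Rev. A \textbf{82}, 053626 (2010).
\bibitem{zhang2023} J. Zhang, L. Yu, Z. He, and P. Wang, arXiv:2306.05335.
\bibitem{irikura2018} N. Irikura, Y. Eto, T. Hirano, and H. Saito, arXiv:1712.05111.
\bibitem{latorre2005} J. I. Latorre, R. Or\'us, E. Rico, and J. Vidal, Phys. Rev. A \textbf{71}, 064101 (2005).
\bibitem{vidal2007} J. Vidal, S. Dusuel, and T. Barthel, J. Stat. Mech. (2007) P01015.
\bibitem{metlitski2011} M. A. Metlitski and T. Grover, arXiv:1112.5166.
\bibitem{lieb1973} E. H. Lieb, Commun. Math. Phys. \textbf{31}, 327 (1973).
\bibitem{lewin2015} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
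\bibitem{anderson1952} P. W. Anderson, Phys. Rev. \textbf{86}, 694 (1952); for rigorous lattice results see H. Tasaki, J. Stat. Phys. \textbf{174}, 735 (2019).
\bibitem{wehrl1979} A. Wehrl, Rep. Math. Phys. \textbf{16}, 353 (1979).
\bibitem{holevo1973} A. S. Holevo, Probl. Inf. Transm. \textbf{9}, 177 (1973).
\bibitem{sogge1986} C. D. Sogge, Duke Math. J. \textbf{53}, 43 (1986).
\bibitem{georgieva1982} A. Georgieva, P. Raychev, and R. Roussev, J. Phys. G \textbf{8}, 1377 (1982).
\end{thebibliography}
\end{document}
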